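\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dH}{\dot H^{\al/2}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[1]

\begin{document}
\title[Scattering for fractional Hartree equations]{Global well-posedness and scattering\\ for mass-critical fractional Hartree equations\\ with large angularly regular data}
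\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing mass-critical fractional Hartree equation of order $\al$ in $\R^{1+d}$, with data in the scale invariant space $L^2_\rho H^\ga_\sigma$. For $d\ge8$, $(1+\sqrt5)/2<\al<2$ and integer $\ga\ge3$ we prove that every solution is global and scatters. We assume no symmetry, smallness, finite energy, or a priori bound on the critical norm, which is not conserved. We also prove global well-posedness for every $1<\al<2$ in sufficiently high dimensions.
\end{abstract}

\maketitle

\section{Introduction}
We consider the defocusing fractional Schr\"odinger equation with Hartree nonlinearity
\begin{equation}\label{eqn}
\left\{\begin{array}{l} iu_t=(-\Delta)^{\frac\al2}u+(|x|^{-\al}*|u|^2)u,\quad (t,x)\in\R^{1+d},\\ u(0)=f\in L^2_\rho H^\ga_\sigma,\end{array}\right.
\end{equation}
where $1<\al<2$. Let $\Delta_\sigma$ be the Laplace--Beltrami operator on the unit sphere and $D_\sigma=(1-\Delta_\sigma)^{1/2}$. The space $L^2_\rho H^\ga_\sigma$ has the norm $\|D_\sigma^\ga f\|_{L^2(\R^d)}$, and we denote it by $X^\ga$.

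Regular solutions conserve mass and energy. The scaling $u\mapsto \la^{d/2}u(\la^\al t,\la x)$ preserves the equation, the mass and the $X^\ga$ norm, so $X^\ga$ is a critical space. Its elements have no radial regularity or spatial decay beyond $L^2$, and their energy is in general infinite. For $\ga>0$ the $X^\ga$ norm is not conserved.

When $\al=2$ all $L^2$ solutions scatter. This was proved by Miao, Xu and Zhao \cite{mxz} for radial data, and recently by Ma, Miao, Rosenzweig and Zheng \cite{mmrz} in general. When $\al<2$ the Strichartz estimates lose derivatives, and the theory at critical regularity has relied on radial symmetry or angular regularity. Small radial data were treated in \cite{chho,hy}. For large radial data and related fractional equations at positive regularity, see \cite{gz,wang}.

Cho, Hwang, Kwon and Lee established profile decompositions for radial data \cite{chkl1} and then for data in $X^\ga$ \cite{chkl2}. In \cite{chkl2} they introduced the threshold $\delta_0$ for the $X^\ga$ norm below which all solutions have finite space-time norm, and they studied minimal blowup solutions assuming $\delta_0<\infty$. They distinguished two kinds of blowup, according as the $X^\ga$ norm remains bounded or not. For the defocusing equation the natural question is whether $\delta_0=\infty$. A concentration compactness argument does not apply directly, since no conservation law controls the angular regularity.

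Our main result answers this question in high dimensions.

\begin{thm}\label{main}
Let $d\ge8$, $\frac{1+\sqrt5}2<\al<2$, and let $\ga\ge3$ be an integer. For every $f\in X^\ga$ the problem \eqref{eqn} has a unique global solution $u\in C(\R;X^\ga)$ with $|x|^{-\al/2}u\in L^2(\R;X^\ga)$. The nonlinearity belongs to $L^1(\R;X^\ga)$, and there are $f_\pm\in X^\ga$ such that
\[\lim_{t\to\pm\infty}\|u(t)-e^{-it(-\Delta)^{\al/2}}f_\pm\|_{X^\ga}=0.\]
\end{thm}

By Minkowski's inequality, $u$ is then finite in every mixed Lebesgue norm in which free solutions with data in $X^\ga$ are bounded. Thus $\delta_0=\infty$ for any such norm, and neither kind of blowup occurs. Global existence holds for a wider range of $\al$.

\begin{thm}\label{gwp}
Let $1<\al<2$, let $\ga_0$ be the least integer greater than $\al+\frac{\al}{2(\al-1)}$, and let $d\ge2\ga_0+2$. Then \eqref{eqn} is globally well-posed in $X^\ga$ for every integer $\ga\ge\ga_0$.
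\end{thm}

Note that $\ga_0\ge3$, with equality exactly when $\frac32<\al<2$. To our knowledge these are the first results for arbitrary non-radial data in a critical space when $\al<2$. We do not settle the question for all parameters. In particular the dimensions $3\le d\le7$ remain open, and our proof does not apply to the focusing equation.

We write $u=v+w$, where initially $v$ is a Schwartz function and $w$ is small in $X^{\ga_0}$. It is essential that the required smallness depends only on the mass, and not on $v$. The obstacle is the wave which the potential of $v$ scatters off $w$. It has less angular regularity than $w$. It also gains only $\al-1<\al/2$ derivatives, so its energy is infinite. We split this wave according to whether its frequency exceeds a certain power of its angular frequency. The first part is returned to $w$, where local smoothing restores the lost angular derivatives. The second part has finite energy. It is given to $v$ and controlled by a Morawetz estimate. This proves Theorem \ref{gwp}.

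For scattering we replace the energy of $v$ by a substitute for the pseudoconformal energy. It quantizes the defect in Young's inequality,
\[\frac{t|\xi|^\al}\al-x\cdot\xi+\frac{t|x/t|^{\be}}{\be}\ge0,\qquad \be=\frac\al{\al-1},\]
with a correction in the region $|x|\lesssim t^{1/\al}$.

Several ideas come from earlier work. The splitting of the data goes back to Bourgain \cite{bo}. Dodson \cite{do} combined a small critical part with a part of finite conformal energy for radial wave equations. Energy and Morawetz estimates for a forced equation were combined by Dodson, L\"uhrmann and Mendelson \cite{dlm}. Absorbing part of the interaction into the rough component is close in spirit to the ansatz of Bringmann \cite{bri}. For $\al=2$ our functional is modelled on the pseudoconformal energy of \cite{gv,ht}, and it is related to the propagation observables of linear scattering theory \cite{dg}. The nonlocal Morawetz identity is taken from \cite{bhl}.

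Section 2 contains weighted estimates with angular regularity. In Section 3 we prove the substitute for the pseudoconformal law. In Section 4 we decompose the solution and estimate the interactions, and in Section 5 we prove the theorems. The local theory is in Appendix A.

\subsection*{Notation}
Let $D=-i\nabla$ and $H(\xi)=|\xi|^\al/\al$, and write $H$ also for $H(D)$. Replacing $u$ by $\al^{-1/2}u(t/\al,x)$, we work with
\[iu_t=Hu+V[u]u,\qquad V[u]=V_{|u|^2},\qquad V_\varrho=|x|^{-\al}*\varrho.\]
The $L^2$ norm is $\|\cdot\|$, and we put
\[\cU(f)=\tfrac12\int V[f]|f|^2,\qquad E(f)=\br{Hf,f}+\cU(f),\qquad z(f)=\|V[f]\|_\infty^{1/2}.\]
The functional $z$ is subadditive, and $z(f)\lesssim\|f\|_{\dH}$ by Hardy's inequality. For a function or vector field $m$ let $[m]=\sup(|m|+|x||\nabla m|)$. For a real vector field $\mathbf a$ let $A_{\mathbf a}=\frac12(\mathbf a\cdot D+D\cdot\mathbf a)$, and let $A=A_x$. We fix a smooth radial cutoff $0\le\chi_0\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, such that $(1-\chi_0^2)^{1/2}$ is smooth. Throughout, $d\ge8$ and $\be=\al/(\al-1)$.

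\section{Weighted estimates with angular regularity}
By a \emph{weight} we mean a positive radial function $\om\in C^1(\R^d\setminus\{0\})$ with $|x||\nabla\om|\le2\om$. Then $\om^2$ is a Muckenhoupt $A_2$ weight with a uniformly bounded constant. Hence the Mikhlin multiplier theorem and the Littlewood--Paley inequalities hold in $L^2(\om^2dx)$ \cite{ku}. Weights and radial Fourier multipliers preserve the orthogonal decomposition by the degree of spherical harmonics. So an $L^2$ estimate involving only such operators also holds in $X^k$, and the multipliers may depend on the degree.

\begin{lem}
For $0\le\theta\le1$ and any weight $\om$,
\begin{gather}
\|mf\|_{\dot H^\theta}\lesssim[m]\|f\|_{\dot H^\theta},\label{mult}\\
\|\om|x|^{-\theta}f\|\lesssim\|\om f\|_{\dot H^\theta}\sim\|\om|D|^\theta f\|,\label{equiv}\\
|\br{A_{\mathbf a}f,g}|\lesssim[\mathbf a]\,\|\om f\|_{\dot H^\theta}\|\om^{-1}g\|_{\dot H^{1-\theta}}.\label{Aa}
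\end{gather}
\end{lem}

\begin{proof}
Integrating $|f|^2$ against $\operatorname{div}(x|x|^{-2}\om^2)\ge(d-6)|x|^{-2}\om^2$ gives $\|\om f/|x|\|\lesssim\|\om\nabla f\|$. This proves \eqref{mult} and the equivalence in \eqref{equiv} for $\theta=1$. Both are trivial for $\theta=0$. Stein's interpolation theorem applies, since $|D|^{i\tau}$ is bounded on $L^2(\om^2dx)$ with polynomial growth in $\tau$. The first inequality in \eqref{equiv} is the usual Hardy inequality. Finally $\om A_{\mathbf a}\om^{-1}=\mathbf a\cdot D+O([\mathbf a]|x|^{-1})$, so \eqref{Aa} follows from \eqref{mult} and Hardy's inequality.
\end{proof}

The next lemma is the known smoothing estimate \cite{ky,wat}. We recall its reduction to the case $\al=2$.

\begin{lem}\label{smooth}
Let $1<s<\al$, $\mu=(\al-s)/2$ and $k\ge0$. If $iw_t=Hw+G_1+G_2$ on an interval containing $t_0$, then
\begin{align*}
&\|w\|_{L^\infty X^k}+\||x|^{-\frac\al2}w\|_{L^2X^k}+\||x|^{-\frac s2}|D|^\mu w\|_{L^2X^k}\\
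&\qquad\lesssim\|w(t_0)\|_{X^k}+\|G_1\|_{L^1X^k}+\||x|^{\frac s2}|D|^{-\mu}G_2\|_{L^2X^k}.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{equiv} the third term on the left controls the second. By Kato's theory \cite{kato} it suffices to bound $|x|^{-s/2}|D|^{\al-s}(|D|^\al-\zeta)^{-1}|x|^{-s/2}$ on $L^2$, uniformly in $\zeta\notin\R$. With $2$ in place of $\al$ this bound is the theorem of Kato and Yajima \cite{ky}. By scaling take $|\zeta|=1$. Then
\[\frac{|\xi|^{\al-s}}{|\xi|^\al-\zeta}=m_1(\xi)|\xi|^{-s}+m_2(\xi)\frac{|\xi|^{2-s}}{|\xi|^2-\zeta^{2/\al}}\]
with uniform Mikhlin multipliers $m_1,m_2$, where $m_2$ is supported near $|\xi|=1$ and vanishes unless $\zeta$ is near $1$. The first term is bounded by Hardy's inequality and the second by \cite{ky}.
\end{proof}

In part (2) of the following lemma the density $\varrho$ needs no angular regularity.

\begin{lem}\label{pot}
$(1)$ We have $z(f)\lesssim\||x|^{-\al/2}f\|_{X^1}$ and, with norms taken in $y$,
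\[|V_{f\bar g}(x)|+|x||\nabla V_{f\bar g}(x)|\lesssim\|(|x|+|y|)^{-\frac\al2}f\|\,\|(|x|+|y|)^{-\frac\al2}g\|_{X^3}.\]
$(2)$ Let $\om$ and $m\om$ be weights with $0\le x\cdot\nabla m\le\al m$. If $0\le\theta\le1$, $k\ge0$ and $k+\al+\theta<\frac{d-1}2$, then
\[\|m\om|D|^\theta(V_\varrho f)\|_{X^k}\lesssim\|m|y|^{-\al}\varrho\|_{L^1}\|\om|D|^\theta f\|_{X^{k+\al}}.\]
\end{lem}

\begin{proof}
Let $n=d-1$ and $\hat x=x/|x|$. We use $|x-y|\ge\frac12(|x|+|y|)|\hat x-\hat y|$. Part (1) follows from the Cauchy--Schwarz inequality and Hardy's inequality on the sphere,
\[\||\hat x-\cdot|^{-a}g\|_{L^2(S^n)}\lesssim\|g\|_{H^a(S^n)},\qquad 0\le a<n/2,\]
applied with $a=\al/2$ and $a=\al+1$.

For (2), fix $y$ and $|x|$. Consider the functions
\[(|x|+|y|)^\al|x-y|^{-\al},\qquad (|x|+|y|)^{\al+1}\nabla_x|x-y|^{-\al}\]
of $\hat x$. Their derivatives of order $j$ are $O(|\hat x-\hat y|^{-a-j})$, with $a=\al$ and $a=\al+1$ respectively. A dyadic decomposition around $\hat y$ shows that they are bounded in $B^{n/2-a}_{2,\infty}(S^n)$. We now use the product law
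\[B^{n/2-a}_{2,\infty}\cdot H^{l+a}\subset H^l,\qquad a>0,\quad -\tfrac n2<l<\tfrac n2-a,\]
which follows from Bony's decomposition in local coordinates \cite[Chapter 2]{bcd}. The assumption on $m$ gives $m(x)(|x|+|y|)^{-\al}\le m(y)|y|^{-\al}$. Put $N=\|m|y|^{-\al}\varrho\|_{L^1}$. Minkowski's inequality yields
\begin{align*}
\|m\om V_\varrho f\|_{X^l}&\lesssim N\|\om f\|_{X^{l+\al}},&& -\tfrac n2<l<\tfrac n2-\al,\\
\|m\om(\nabla V_\varrho)f\|_{X^l}&\lesssim N\|\om|x|^{-1}f\|_{X^{l+\al+1}},&& -\tfrac n2<l<\tfrac n2-\al-1.
\end{align*}

The Riesz transforms change the degree of a spherical harmonic by at most one. Hence $\|\om\nabla f\|_{X^l}\sim\|\om|D|f\|_{X^l}$. Also $\|\om|x|^{-1}f\|_{X^{l+1}}\lesssim\|\om|D|f\|_{X^l}$, as it suffices to check this for $l=0$. So (2) holds with $(\theta,k)$ replaced by $(0,k+\theta)$ and by $(1,k+\theta-1)$. Stein's interpolation theorem completes the proof.
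\end{proof}

\section{A substitute for the pseudoconformal law}
In this section $\frac32<\al<2$, so that $2<\be<3$. We put
\[\nu=\al-\tfrac\be2\in(0,\tfrac\al2),\qquad L(x)=|x|^\be/\be,\qquad p(x)=\nabla L(x).\]
Let $\Sigma$ be the space with norm $\|f\|_\Sigma^2=\|f\|_{\dH}^2+\||x|^{\be/2}f\|^2$, which controls $\|f\|^2$. For an operator $T$ we abbreviate $\br{Tf,f}$ to $\br T$. The operator $H$ has the representation
\[Hf(x)=\mathrm{p.v.}\int(f(x)-f(y))\mathcal K(x-y)\,dy,\qquad\mathcal K(x)=c|x|^{-d-\al}.\]
Hence, for real $\psi$,
\[\cC_\psi(f):=\br{i[H,\psi]}=\iint(\psi(x)-\psi(y))\im\big(f(x)\overline{f(y)}\big)\mathcal K(x-y)\,dx\,dy.\]

\begin{lem}\label{crude}
If $|\nabla\psi|\le|x|^{\be-1}$, then $|\cC_\psi(f)|\lesssim\|f\|_\Sigma^2$. Moreover, for every $\eta>0$,
\[|\cC_L(f)|\le\eta\br L+C_\eta\br H,\qquad|\br A|\lesssim\br H^{1/\al}\br L^{1/\be}.\]
\end{lem}

\begin{proof}
By symmetry we may restrict to $|y|\le|x|$. With $P=(1+|x|^2)^{(\be-1)/2}$ we have $|\psi(x)-\psi(y)|\le P|x-y|$ and $P^\al\sim1+|x|^\be$. There are three regions.

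Where $|x-y|\le1/(2P)$, use $|\im(f(x)\overline{f(y)})|\le|f(x)||f(x)-f(y)|$. The Cauchy--Schwarz inequality gives the bound $C\br H^{1/2}\|P^{\al/2}f\|$. Where $1/(2P)<|x-y|\le\br x/2$, Schur's test gives $C\|P^{\al/2}f\|^2$, because $\al>1$. In the remaining region the kernel is $O(\br x^{\be-d-\al})$. The required bound holds there because $\br x^{\be/2-d-\al}\br y^{-\be/2}1_{|y|\le|x|}$ is square integrable. The estimate for $\cC_L$ follows by scaling.

By \eqref{Aa} with $\mathbf a=\hat x$, we have $|\br A|\lesssim\||x|^{1/2}f\|^2_{\dot H^{1/2}}$. Apply the three lines theorem to $|D|^{\al\zeta/2}|x|^{\be(1-\zeta)/2}f$ at $\zeta=1/\al$, using \eqref{mult} on the line $\operatorname{Re}\zeta=1$.
\end{proof}

\begin{prop}\label{op}
Let $0<\kappa_1<\min\{2\al-3,\frac{\al-1}2\}$. There are a radial function $\phi\in C^2$ with $L\le\phi\le L+C$ and $|\nabla\phi|\le|x|^{\be-1}$, a number $\kappa\in(0,\kappa_1]$, and $\varphi\in C_0^\infty$ such that the forms
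\[\cB(f)=\br{H-A+\phi},\qquad\cD(f)=\br{(\al-1)H+\al^{-1}x\cdot\nabla\phi}-\cC_\phi(f)\]
satisfy, for all $f\in\Sigma$ and $R\ge1$,
\begin{gather}
\|\br x^{-\nu}f\|^2\lesssim\cB(f),\quad\|\br{x/R}^{-\al}f\|_{\dH}^2\lesssim\cB(f)+R^\be\|\br{x/R}^{-\nu}f\|^2,\label{coer}\\
z(f)^2\lesssim\cB(f)+\cB(f)^{\al/2}\||x|^{\be/2}f\|^{2-\al},\label{zB}\\
\cD(f)\ge\kappa\cB(f),\qquad\cD(f)\ge\kappa_1\cB(f)-C\|\varphi*f\|^2.\label{diss}
\end{gather}
\end{prop}

\begin{proof}
By density we may take $f\in C_0^\infty$. Put $\kappa_0=\frac{\al-1}2$, and fix $\kappa',\kappa''$ with $\kappa_1<\kappa'<\kappa''<\min\{2\al-3,\kappa_0\}$.

\emph{Step 1. The symbols.} Let
\[b=H(\xi)-x\cdot\xi+L(x),\qquad\delta_1=(\al-1)H(\xi)-p\cdot\nabla H(\xi)+H(p),\]
where $p=p(x)$. Since $\nabla H(p)=x$, Taylor's formula gives
\begin{equation}\label{taylor}
b\gtrsim(|\xi|+|p|)^{\al-2}|\xi-p|^2.
\end{equation}

We claim that $\delta_1\ge\kappa_0b$. By homogeneity take $|x|=1$, and let $r=|\xi|$. Both sides are affine in the cosine of the angle between $x$ and $\xi$, so two cases suffice. If $\xi=rx$, then
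\[\delta_1-(\al-1)b=2-\al+(\al-1)r-r^{\al-1}\ge0.\]
If $\xi=-rx$, then $b\le2(r^\al/\al+1/\be)$ and $\delta_1\ge(\al-1)(r^\al/\al+1/\be)$. This proves the claim.

By homogeneity and compactness we also have $H(\xi)+b\gtrsim L(x)$ and, for every $\eta>0$,
\begin{equation}\label{hom}
H(\xi)\ge(1-\eta)b-C_\eta L(x),\qquad H(\xi)\ge(1-\eta)H(p)-C_\eta b.
\end{equation}

\emph{Step 2. Choice of $\phi$.} Take $q_0>0$ small and then $K_0\ge4$ large. Let $q:[0,\infty)\to[q_0,1)$ be smooth, with $q=q_0$ on $[0,K_0]$ and $1-q(r)=r^{-2\al}$ for large $r$. For $r_0=2^J$, to be chosen last, define
\[\phi=L+g,\qquad g(x)=\int_{|x|}^\infty(1-q(r/r_0))r^{\be-1}dr\sim r_0^\be\br{x/r_0}^{-2\nu}.\]
Until $r_0$ is fixed, all constants are independent of it. We write $q$ for $q(|x|/r_0)$, so that $\nabla\phi=qp$. The symbol of $\cB$ is $b+g$. The symbol of $\cD$ is
\[\delta=q\delta_1+(1-q)(\al-1)H(\xi)\ge q\kappa_0b+(1-q)(\al-1)H(\xi).\]
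For $|x|\ge r_0/2$ we have $(1-q)|x|^\be\sim g$, and hence $\delta\gtrsim b+g$.

For large $|x|/r_0$ we have exactly $(1-q)(\al-1)H(p)=(2\al-3)g$. The second inequality in \eqref{hom} therefore gives $\delta\ge\kappa''(b+g)$ for $|x|\ge K_1r_0$, with some $K_1\ge2$. The first gives $\delta\ge\kappa''(b+g)-Cr_0^\be$ for $|x|\le K_1r_0$.

Let $Q$ be any of the three forms
\[\cB,\qquad\cD,\qquad\cD-\kappa'\cB+C_1r_0^\be\br{\chi_0(x/K_1r_0)},\]
with $C_1$ large. We have shown that the symbol of $Q$ is at least $c(b+g)$ for $|x|\ge r_0/2$. We also claim that
\begin{equation}\label{inner}
Q(f)\ge c\|f\|_\Sigma^2\quad\text{if $f$ is supported in }|x|\le2r_0.
\end{equation}
On this ball $\phi=\phi(0)+q_0L$. Given $\eta>0$, Lemma \ref{crude} shows that for small $q_0$
\[\cD(f)\ge(\al-1-\eta)\br{H+q_0L}.\]
On the same ball $g\ge\frac1{2\be}(K_0^\be-2^\be)r_0^\be$. So for large $K_0$ the same lemma gives
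\[\tfrac12\br H+\br L\le\cB(f)\le(1+\eta)\br H+Cr_0^\be\|f\|^2.\]
Taking $\eta$ so small that $\al-1-\eta>\kappa'(1+\eta)$, we obtain \eqref{inner} for all three forms.

\emph{Step 3. Dyadic annuli.} For $j\ge1$ put $\chi_j^2=\chi_0(2^{-j}x)^2-\chi_0(2^{1-j}x)^2$ with $\chi_j\ge0$. For $j\ge0$ let
\[f_j=\chi_jf,\qquad\tilde f_j(x)=2^{jd/2}f_j(2^jx),\]
and let $f_*=\chi_0(x/r_0)f$. Put $\vartheta(\xi)=\chi_0(64\xi)$. For $j>J$ and $h=2^{-j\be}$ define
\[e_j=h^{-1}\|\br{hD}^{\frac\al2-1}(hD-p)\tilde f_j\|^2+h^{-1}\br{\vartheta(hD)\tilde f_j,\tilde f_j}+\int g|f_j|^2.\]
We claim that $Q(f_j)\gtrsim e_j$ if $r_0$ is large.

After rescaling, $hQ$ is a linear combination of $H(hD)$, $hA$, $\frac ih[H(hD),h\phi(2^j\cdot)]$ and multiplication operators. Their coefficients are bounded in $C^\infty$ on $\mathcal A=\{\frac14\le|x|\le4\}$, uniformly in $j$ and $J$. Only their values near the support of $\tilde f_j$ matter, so we may cut them off outside a neighborhood of $\mathcal A$. On $\mathcal A$ we have $|p|\ge\frac1{16}$. By Step 2 and \eqref{taylor}, the rescaled symbol is at least $3c_1a_j$ on $\mathcal A$, where $c_1>0$ and
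\[a_j=\br\xi^{\al-2}|\xi-p|^2+\vartheta(\xi)+hg(2^jx).\]

We first remove the singularity at $\xi=0$. Write $H=H'+H''$ with $H''=\chi_0(\xi/\eta)H$ and $\eta<2^{-8}$. Replacing $H$ by $H'$ changes the symbol by $O(\eta^{\al-1}\vartheta)$. It changes the form by at most
\[C\eta^{\al-1}\big(\br{\vartheta(hD)\tilde f_j,\tilde f_j}+h^2\|f_j\|^2\big).\]
To see this for the commutator with a coefficient $\psi\in C_0^\infty$, note that its Fourier kernel is $O(\eta^{\al-1}|\xi-\xi'||\widehat\psi(\xi-\xi')|)$ and vanishes unless $\min(|h\xi|,|h\xi'|)\le2\eta$. Where this kernel is nonzero, either $\vartheta(h\xi)=\vartheta(h\xi')=1$ or $|\xi-\xi'|\gtrsim1/h$. Schur's test applies in both cases. We fix $\eta$ so that $C\eta^{\al-1}\le c_1$. The modified symbol $Q_j'$ is then smooth and satisfies $Q'_j\ge2c_1a_j$ on $\mathcal A$.

We use the Fefferman--Phong inequality \cite[Theorem 18.6.8]{hor} in the following form. If $a\ge0$ and $|\partial_x^k\partial_\xi^la|\le C_{kl}\br\xi^{2-|l|}$, then the Weyl quantization satisfies $a^w(x,hD)\ge-Ch^2$, with $C$ depending on finitely many $C_{kl}$. Apply it to $a=\zeta^2(Q_j'-2c_1a_j)$, where $\zeta\in C_0^\infty(\mathcal A)$ equals $1$ on $\frac12\le|x|\le2$.

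In the Weyl calculus, the operator $\frac ih[H'(hD),\psi]$ and the symmetric products
\[\zeta\,(\cdot)^w\,\zeta,\qquad (hD-p)\cdot\br{hD}^{\al-2}(hD-p)\]
have no term of order $h$. Their remainders are $O(h^2)$ on $L^2$, because $\al\le2$. Consequently
\[Q(f_j)\ge c_1e_j-Ch\|f_j\|^2.\]
On the support of $f_j$ we have $h\lesssim r_0^{-2\be}g$, and the claim follows.

\emph{Step 4. Summation.} Put $\cE=\|f_*\|_\Sigma^2+\sum_{j>J}e_j$. The functions $\chi_0(x/r_0)$ and $\chi_j$, $j>J$, form a quadratic partition of unity. Let $\Xi(x,y)$ be the sum of $\frac12(\chi(x)-\chi(y))^2$ over its members $\chi$. The difference $Q(f)-Q(f_*)-\sum_{j>J}Q(f_j)$ is a linear combination of the forms with kernels
\[\Xi(x,y)\mathcal K(x-y),\qquad(\phi(x)-\phi(y))\Xi(x,y)\mathcal K(x-y).\]
Since $\Xi\lesssim\min\{1,|x-y|^2(r_0+|x|)^{-2}\}$ and $2\nu<\al$, the first form is bounded by
\[C\int(r_0+|x|)^{-\al}|f|^2\lesssim r_0^{-\al}\cE.\]

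In the second form insert $\sum_{j,k\ge0}\chi_j(x)^2\chi_k(y)^2=1$. By symmetry take $k\le j$. The term vanishes unless $j\ge J$. Rescale $x$ by $2^j$ and $y$ by $2^k$. We obtain $2^{j(\be-\al-d/2)+kd/2}$ times a compactly supported kernel, tested against $\tilde f_j$ and $\tilde f_k$. This kernel and its first derivatives are $O(1)$ if $j-k>3$, and $O(|x-2^{k-j}y|^{2-d-\al})$ otherwise. By Schur's test it maps $L^2$ to $H^1$ and $H^{-1}$ to $L^2$, hence $H^{-1/2}$ to $H^{1/2}$. Moreover
\[\|\tilde f_k\|_{H^{-1/2}}^2\lesssim2^{k(2\nu-\be)}\cE\qquad(k\ge0).\]
For $k\le J$ this follows from the weight in $\|f_*\|_\Sigma$. For $k>J$ the left side is at most $\br{\vartheta(hD)\tilde f_k,\tilde f_k}+Ch\|f_k\|^2$ with $h=2^{-k\be}$, and $g\gtrsim2^{-2\nu k}$ on the support of $f_k$. Summing in $k\le j$ and $j\ge J$, we bound the second form by
\[C\sum_{j\ge J}2^{j(2\nu-\al)}\cE\lesssim r_0^{\al-\be}\cE.\]
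We now fix $r_0$ large. By \eqref{inner} and Step 3, $Q(f)\gtrsim\cE$ for all three forms.

\emph{Step 5. Conclusion.} The first estimate in \eqref{coer} is contained in $\cB\gtrsim\cE$. For the second, note that
\[\|f_j\|_{\dH}^2\lesssim e_j+2^{j\be}\|f_j\|^2,\qquad 2^{j\be}\br{2^j/R}^{-2\al}\le R^\be\br{2^j/R}^{-2\nu}.\]
Then apply \eqref{mult} and the localization formula for $H$ from Step 4 to $\br{x/R}^{-\al}f$.

For \eqref{zB}, put $f_j'=e^{-iL/h}\tilde f_j$, so that $hDf_j'=e^{-iL/h}(hD-p)\tilde f_j$. Multiplication by $\zeta e^{-iL/h}$ is uniformly bounded in the norm $\|\br{hD}^\theta\cdot\|$ for $\theta=1$. By duality and interpolation the same holds for $|\theta|\le1$. Therefore $\|\br{hD}^{\al/2-1}hDf_j'\|^2\lesssim he_j$. Hardy's inequality, and H\"older's inequality on $|h\xi|\le1$, give
\[z(f_j)^2\lesssim h^{-1}\||hD|^{\al/2}f_j'\|^2\lesssim e_j+e_j^{\al/2}(2^{j\be}\|f_j\|^2)^{1-\al/2}.\]
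Since $z(f)^2\le z(f_*)^2+\sum_{j>J}z(f_j)^2$, we obtain \eqref{zB}.

Finally, positivity of the third form says that
\[\cD(f)\ge\kappa'\cB(f)-C\|f\|^2_{L^2(|x|\le2K_1r_0)}.\]
The last term is $O(\cE)$, hence $O(\cD(f))$. This gives the first inequality in \eqref{diss}. For the second, let $\varphi$ be a mollifier with sufficiently small support. By \eqref{coer} with $R=1$, the squared norm of $f-\varphi*f$ on the ball is then an arbitrarily small multiple of $\cB(f)$.
\end{proof}

For $t>0$ let $\cB_t(f)$ and $\cD_t(f)$ be the values of $\cB$ and $\cD$ at $t^{d/2\al}f(t^{1/\al}\cdot)$. Thus
\[\cB_t(f)=\br{tH-A+\phi(x/t^{1/\al})}.\]
We also write $\cB_t(\cdot,\cdot)$ for the associated sesquilinear form, which is nonnegative and bounded on $\Sigma$. Suppose that $v$ is a regular solution, in the sense of Appendix A, of
\begin{equation}\label{forced}
iv_t=Hv+V[v]v+F.
\end{equation}
Define
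\[\cP(t)=\cB_t(v)+t\,\cU(v)=tE(v)-\br{Av,v}+\int\phi(x/t^{1/\al})|v|^2.\]
When $F=0$ the energy is conserved, and $\frac d{dt}\br{Av,v}=\al E(v)$ by homogeneity. The time derivative of the last integral is $\cC_{\phi(\cdot/t^{1/\al})}(v)$ plus the term from the explicit dependence on $t$. Including the contribution of $F$, we obtain
\begin{equation}\label{law}
\begin{aligned}
\cP'&=-t^{-1}\cD_t(v)-(\al-1)\cU(v)+\mathcal J,\\
\mathcal J&=2\im\big(\cB_t(F,v)+t\br{F,V[v]v}\big).
\end{aligned}
\end{equation}

\section{Decomposition of solutions}
In this section $\al$, $\ga_0$ and $d$ are as in Theorem \ref{gwp}. Since $\ga_0>\al+\be/2$, we can fix $s\in(1,\al)$ so close to $1$ that, with $\mu=(\al-s)/2$,
\begin{equation}\label{s}
s\le\frac\be2,\qquad\frac{\al s}{4\mu}\le\ga_0-\al.
\end{equation}
Note that $\ga_0+\mu<\frac{d-1}2$.

\subsection{The decomposition}
For $K\ge1$ and $\la>0$ define
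\[\Pi=1-\chi_0\Big(\frac{D}{K\la D_\sigma^{\al/2\mu}}\Big).\]
On each space of spherical harmonics this is a radial Fourier multiplier. The Mikhlin theorem and \eqref{s} show that, for any weight $\om$, the operator $\Pi$ is bounded on $L^2(\om^2dx)$ and
\begin{align}
\|\om|D|^{-\mu}\Pi G\|_{X^{\ga_0}}&\lesssim(K\la)^{-2\mu}\|\om|D|^\mu G\|_{X^{\ga_0-\al}},\label{Pi1}\\
\|\om|D|^{\al/2}(1-\Pi)G\|&\lesssim(K\la)^{s/2}\|\om|D|^\mu G\|_{X^{\ga_0-\al}}.\label{Pi2}
\end{align}

Let $u$ be a solution with Schwartz data and $\|u\|\le M$. We define $w$ by
\begin{equation}\label{weq}
iw_t=Hw+V[w]w+\Pi G,\qquad G=(V[u]-V[w])w,
\end{equation}
with Schwartz data. Then $v=u-w$ solves \eqref{forced} with
\[F=V[w]v+V_cv+(1-\Pi)G,\qquad V_c=2\operatorname{Re}V_{v\bar w}.\]
The functions $u,v,w$ are regular; see Appendix A. On an interval $I$ put
\[\kk(t)=\||x|^{-s/2}|D|^\mu w(t)\|_{X^{\ga_0}},\qquad\|w\|_{\mathcal W(I)}=\|w\|_{L^\infty X^{\ga_0}}+\|\kk\|_{L^2}.\]
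The norm of $\mathcal W$ is scale invariant, and $\||x|^{-\al/2}w\|_{X^{\ga_0}}\lesssim\kk$.

For the rest of this section we assume that $\|w\|_{\mathcal W(I)}\le\ep\le1$, so that $\|v\|\le M+1$. We also assume that, for some $\La>0$, one of the following holds.
\begin{enumerate}
\item[(E)] $I$ is a compact interval and $E(v)\le2\La$ on $I$. We set $\la=\La^{1/\al}$, $\Theta=1$ and $R=\infty$. Functions of $x/R$ take their value at $0$.
\item[(P)] $\al>\frac32$, $I\subset[1,2]$ and $\cP\le2\La$ on $I$. We set $\la=\max(1,\La)^{1/\al}$, $\Theta=\min(1,\La)^{1/2}$ and $R=\la^{\al-1}$. Then $R\ge1$ and $\la^\al=\la R=R^\be$.
\end{enumerate}
In both cases $\La=\la^\al\Theta^2$. By the mass bound, and by \eqref{coer} in case (P),
\begin{equation}\label{hyp}
\|\br{x/R}^{-\al}v\|_{\dH}^2+\la^\al\|\br{x/R}^{-\nu}v\|^2+\cU(v)\lesssim\La.
\end{equation}
Implicit constants may now depend on $M$ and $K$, but not on $\La$, $I$ or $\ep$. From now on
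\[\om=(|\la x|^{2-s}+|\la x|^s)^{-1/2},\qquad\|f\|_{H_\la}=\|f\|_{\dH}+\la^{\al/2}\|f\|.\]

\subsection{Interaction estimates}
\begin{lem}\label{inter}
With a constant $C_M$ independent of $K$,
\begin{equation}\label{wforce}
\||x|^{s/2}|D|^{-\mu}\Pi G\|_{X^{\ga_0}}\le C_MK^{-2\mu}\kk(t).
\end{equation}
Moreover $F=F_1+F_2$, where $F_2$ is supported in $|x|\le2R$ and
\begin{equation}\label{vforce}
\|F_1\|_{L^1H_\la}\lesssim\ep\La^{1/2},\qquad\|\om^{-1}F_2\|_{L^2H_\la}\lesssim\ep\la^{\al/2}\La^{1/2}.
\end{equation}
In case {\rm(P)} also $\||x|^{\be/2}F_1\|_{L^1L^2}\lesssim\ep\La^{1/2}$.
\end{lem}

\begin{proof}
Let
\[n(y)=|\la y|^{-\al/2}1_{|\la y|\le1}+\br{y/R}^{-\nu}.\]
Hardy's inequality and \eqref{hyp} give $\|nv\|\lesssim\Theta$. We have $G=V_\varrho w$ with $|\varrho|\le|v|(|u|+|w|)$, so $\|n\varrho\|_{L^1}\lesssim\Theta$. In case (P), note that $|\la y|\gtrsim\br{y/R}$ when $|\la y|\ge1$, and that $2\mu\ge\nu$ by \eqref{s}.

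We apply Lemma \ref{pot}(2) three times. First use the weight $|x|^{-s/2}$, with $m=|x|^{s/2}\om^{-1}$, $\theta=\mu$ and $k=\ga_0-\al$. Here
\[m(y)|y|^{-\al}\sim\la^{\al-s/2}\big(|\la y|^{1-\al}+|\la y|^{-2\mu}\big)\lesssim\la^{\al-s/2}n(y).\]
Therefore
\begin{equation}\label{G1}
\|\om^{-1}|D|^\mu G\|_{X^{\ga_0-\al}}\le C_M\la^{\al-s/2}\Theta\kk.
\end{equation}
Since $|\la x|^{s/2}\le\om^{-1}$, this and \eqref{Pi1} give \eqref{wforce}. Together with \eqref{Pi2} and \eqref{equiv} it gives
\begin{equation}\label{G2}
\|\om^{-1}(1-\Pi)G\|_{\dH}\lesssim\la^\al\Theta\kk.
\end{equation}

Next use the weight $|x|^{-\al/2}$, with $m=|x|^{\al/2}\om^{-1}\br{x/R}^{-\mu}$ and $\theta=k=0$. Now $m|y|^{-\al}\lesssim\la^{\al/2}n$, and so
\begin{equation}\label{G3}
\|\om^{-1}\br{x/R}^{-\mu}(1-\Pi)G\|\lesssim\la^{\al/2}\Theta\kk.
\end{equation}
Finally, in case (P), use the weight $1$, with $m=|x|^\al(R+|x|)^{-\nu}$ and $\theta=k=0$. Since $m\sim|x|^{\be/2}$ for $|x|\ge R$, we get
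\begin{equation}\label{G4}
\||x|^{\be/2}(1-\Pi)G\|_{L^2(|x|\ge R)}\lesssim\ep\Theta.
\end{equation}

Since $\||y|^{-\al/2}v\|\lesssim\la^{\al/2}\|nv\|$, Lemma \ref{pot}(1) gives
\begin{equation}\label{Vb}
\begin{aligned}
|V[w]|+|x||\nabla V[w]|&\lesssim\min\{\kk^2,\ep|x|^{-\al}\},\\
|V_c|+|x||\nabla V_c|&\lesssim\min\{\kk\la^{\al/2}\br{\la x}^{-\al/2},\ep|x|^{-\al}\}.
\end{aligned}
\end{equation}

With $\chi=\chi_0(x/R)$, set
\[F_2=\chi\big(V_cv+(1-\Pi)G\big),\qquad F_1=F-F_2.\]
By \eqref{mult} and \eqref{hyp}, $\|\chi v\|_{H_\la}\lesssim\La^{1/2}$. By \eqref{Vb} and $s<\al$, we have $[\om^{-1}V_c]\lesssim\la^{\al/2}\kk$. Together with \eqref{G2} and \eqref{G3} this gives $\|\om^{-1}F_2\|_{H_\la}\lesssim\la^{\al/2}\La^{1/2}\kk$, which is the bound for $F_2$.

For $F_1$, first note that $\|\chi V[w]v\|_{H_\la}\lesssim\kk^2\La^{1/2}$. This finishes case (E), where $\chi=1$. In case (P) the weighted bound for this term follows as well, because $|x|^{\be/2}\lesssim\la^{\al/2}$ on the support of $\chi$.

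It remains to treat the terms carrying the factor $1-\chi$ in case (P). On their support $\la^{\al/2}\le|x|^{\be/2}$, so it suffices to estimate them in $\Sigma$. By \eqref{Vb}, \eqref{mult} and \eqref{hyp},
\[\|(1-\chi)(V[w]+V_c)v\|_\Sigma\lesssim\ep\|\br{x/R}^{-\al}v\|_{\dH}+\ep\|\br{x/R}^{-\nu}v\|\lesssim\ep\La^{1/2}.\]
Also $[(1-\chi)\om]\lesssim(\la R)^{-1/2}=\la^{-\al/2}$. So \eqref{G2} and \eqref{G4} give
\[\|(1-\chi)(1-\Pi)G\|_\Sigma\lesssim(\kk+\ep)\La^{1/2}.\]
Since $|I|\le1$, the lemma follows.
\end{proof}

\subsection{Morawetz estimate}
Put
\[\chi_*=\chi_0(x/4R),\qquad f=\chi_*v,\qquad Y(t)=\|\om f\|_{\dH}.\]
By \eqref{hyp}, $\|f\|_{H_\la}\lesssim\La^{1/2}$.

\begin{lem}\label{mor}
We have $\|Y\|_{L^2(I)}\lesssim\Theta$.
\end{lem}

\begin{proof}
For $\ell>0$ let $a=(\ell^2+|x|^2)^{1/2}$. Then $[\nabla a]\lesssim1$, $\Delta^2a\le0$ and $\nabla^2a\ge\ell^2a^{-3}$. We use the identity \cite[Lemma 2.1]{bhl}
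\[\br{i[H,A_{\nabla a}]f,f}=c\int_0^\infty\tau^{\frac\al2}\int\big(4\nabla^2a(\nabla f_\tau,\nabla\bar f_\tau)-\Delta^2a\,|f_\tau|^2\big)\,dx\,d\tau,\]
where $c>0$ and $f_\tau=(\tau-\Delta)^{-1}f$.

Average in $\ell$ against the measure $\min(\la\ell,1/\la\ell)^{s-1}d\ell/\ell$, whose total mass is finite and independent of $\la$. The average of $\ell^2a^{-3}$ is at least $c\la\om^2$. Also
\[Y^2\lesssim\int_0^\infty\tau^{\al/2}\|\om\nabla f_\tau\|^2d\tau.\]
Indeed, the Littlewood--Paley piece of $|D|^{\al/2}f$ at frequency $\sqrt\tau$ is a uniform Mikhlin multiplier applied to $\tau^{1/2+\al/4}\nabla f_\tau$. So the last inequality follows from \eqref{equiv} and the weighted Littlewood--Paley inequality. Thus the averaged commutator is at least $c\la Y^2$.

We have $if_t=Hf+V[v]f+\tilde F$ with $\tilde F=\chi_*F-[H,\chi_*]v$. Hence
\[\frac d{dt}\br{A_{\nabla a}f,f}=\br{i[H,A_{\nabla a}]f,f}-\int\chi_*^2\nabla a\cdot\nabla V[v]\,|v|^2+2\im\br{\tilde F,A_{\nabla a}f}.\]
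We estimate the other terms uniformly in $\ell$. We use \eqref{Aa} and the inequality
\[\|\cdot\|_{\dot H^\theta}\lesssim\la^{\theta-\al/2}\|\cdot\|_{H_\la},\qquad0\le\theta\le\al/2.\]
First, $|\br{A_{\nabla a}f,f}|\lesssim\|f\|^2_{\dot H^{1/2}}\lesssim\la\Theta^2$.

Next, the symmetric part of the derivative of $\mathbf a=\chi_*^2\nabla a$ is at least $-C/R$. So the potential term equals
\[\frac\al2\iint\frac{(\mathbf a(x)-\mathbf a(y))\cdot(x-y)}{|x-y|^{\al+2}}|v(x)|^2|v(y)|^2\,dx\,dy\ge-\frac CR\,\cU(v).\]
This is nonnegative in case (E), and at least $-C\la\Theta^2$ in case (P).

The term $[H,\chi_*]v$ is present only in case (P). We have
\[\|[H,\chi_0]g\|_{H^{1-\al/2}}\lesssim\|\br x^{-\al}g\|_{H^{\al/2}}.\]
For $\chi_0(x/4)g$ this follows from $|H(\xi)-H(\xi')|\lesssim|\xi-\xi'|(|\xi|+|\xi'|)^{\al-1}$ and Schur's test. For the remaining part of $g$ the kernel is smooth and $O(|y|^{-d-\al})$. Rescaling and using \eqref{hyp}, we get $\|[H,\chi_*]v\|_{\dot H^{1-\al/2}}\lesssim R^{-1}\La^{1/2}$. This term therefore contributes $O(\La/R)=O(\la\Theta^2)$.

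Finally,
\[|\br{\chi_*F,A_{\nabla a}f}|\lesssim\la^{1-\al}\big(\La^{1/2}\|F_1\|_{H_\la}+Y\|\om^{-1}F_2\|_{H_\la}\big).\]
Integrate over $I$, average in $\ell$ and use \eqref{vforce}. We obtain
\[\la\|Y\|_{L^2}^2\lesssim\la\Theta^2+\ep\la\Theta\|Y\|_{L^2},\]
which proves the lemma.
\end{proof}

\subsection{Increments of the energies}
\begin{prop}\label{incr}
In both cases
\begin{equation}\label{Einc}
\int_I\Big|\frac d{dt}E(v)\Big|\,dt\lesssim\ep\La+\ep\La^{1/2}\sup_IE(v)^{1/2}.
\end{equation}
In case {\rm(P)} we also have
\begin{equation}\label{Pinc}
\int_I|\mathcal J|\,dt\lesssim\ep\La,\qquad\||x|^{\be/2}F\|_{L^1L^2}\lesssim\ep R^{\be/2}\La^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Put $N(t)=\|\om^{-1}F_2\|_{H_\la}$. By \eqref{vforce} and Lemma \ref{mor}, $\int_IYN\lesssim\ep\La$. In case (P) we also have $\int_I\Theta N\lesssim\ep\La$. Since $\om\lesssim1+|\la x|^{-\al/2}$, Hardy's inequality gives $\|F_2\|\lesssim\la^{-\al/2}N$. Together with Lemma \ref{inter} this proves the second estimate in \eqref{Pinc}.

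We have $\frac d{dt}E(v)=2\im\br{F,Hv+V[v]v}$. The inequality $\int V[v]|g|^2\le\|v\|^2z(g)^2$ and the Cauchy--Schwarz inequality give
\begin{align*}
|\br{F_1,V[v]v}|&\lesssim\cU(v)^{1/2}z(F_1)\lesssim\La^{1/2}\|F_1\|_{H_\la},\\
|\br{F_2,V[v]v}|&\lesssim z(\om f)z(\om^{-1}F_2)\lesssim YN.
\end{align*}
By \eqref{equiv}, $|\br{F_2,Hf}|\lesssim YN$. In case (P) the supports of $F_2$ and $v-f$ are at distance at least $2R$. The kernel bound for $H$ then gives
\[|\br{F_2,H(v-f)}|\lesssim\|F_2\|\,\|\br{x/R}^{-\al}v\|\lesssim\Theta N.\]
Also $|\br{F_1,Hv}|\lesssim\|F_1\|_{H_\la}E(v)^{1/2}$. These estimates prove \eqref{Einc}.

In case (P), positivity of $\cB_t$ gives
\[|\cB_t(F_1,v)|\le\cB_t(F_1)^{1/2}\cB_t(v)^{1/2}\lesssim\|F_1\|_\Sigma\La^{1/2},\]
whose integral is $O(\ep\La)$. Two terms of $\cB_t(F_2,v)$ remain. Since $[\chi_*x]\lesssim R=\la^{\al-1}$, \eqref{Aa} gives
\[|\br{F_2,Av}|=|\br{F_2,A_{\chi_*x}f}|\lesssim R\,\la^{1-\al}NY=NY.\]
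On the support of $F_2$ we have $|x|^\be\om\lesssim R^\be(\la R)^{-1/2}=\la^{\al/2}$. Since $\phi\lesssim1+|x|^\be$,
\[|\br{\phi(x/t^{1/\al})F_2,v}|\lesssim\|f\|\big(\|F_2\|+\la^{\al/2}\|\om^{-1}F_2\|\big)\lesssim\Theta N.\]
This proves \eqref{Pinc}.
\end{proof}

\section{Proofs of the theorems}
\subsection{Preliminary reduction}
By time translation and reversal we may pose the data $f$ at $t=1$ and consider only $t\ge1$. By Proposition \ref{local} it suffices to show that $z(u)$ is square integrable on the forward lifespan of $u$. For Theorem \ref{gwp} we need this only on bounded parts of the lifespan.

Let $M=\|f\|+1$. We will choose $K$, then $\ep$, then $\ep_1$, depending only on $M$, $d$ and $\al$. Fix a Schwartz function $v_0$ with $\|f-v_0\|_{X^{\ga_0}}<\ep_1$. Approximate $f$ in $X^{\ga_0}$ by Schwartz functions. By continuous dependence and Lemma \ref{pot}(1), it suffices to prove bounds, depending only on $M$ and $v_0$, for all solutions with Schwartz data satisfying
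\[\|u(1)\|\le M,\qquad\|u(1)-v_0\|_{X^{\ga_0}}<\ep_1.\]
For such a solution, solve \eqref{weq} with $w(1)=u(1)-v_0$. Then $v(1)=v_0$.

Suppose that $\|w\|_{\mathcal W([1,T])}\le\ep$ and that \eqref{wforce} holds on $[1,T]$. Lemma \ref{smooth} and \eqref{tri} give
\[\|w\|_{\mathcal W([1,T])}\le C\big(\ep_1+\ep^3+C_MK^{-2\mu}\ep\big).\]
We fix $K$ large. For $\ep$ small, and $\ep_1$ a small multiple of $\ep$, we obtain
\begin{equation}\label{wsmall}
\|w\|_{\mathcal W([1,T])}\le\ep/2.
\end{equation}
By Lemma \ref{pot}(1) this implies $\int_1^Tz(w)^2\lesssim1$. It remains to estimate $z(v)$.

\subsection{Proof of Theorem \ref{gwp}}
Take $\La>E(v_0)$, and define $\Pi$ with $\la=\La^{1/\al}$. Suppose that $E(v)\le2\La$ on $[1,T]$ and $\|w\|_{\mathcal W([1,T])}\le\ep$. Then we are in case (E). So \eqref{wsmall} holds, and by \eqref{Einc}
\[E(v)\le\La+C\ep\La\le\tfrac32\La.\]
By continuity both bounds hold for all $T$. Hence $z(v)^2\lesssim\La$ and $\int_1^Tz(u)^2\lesssim1+\La T$. \qed

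\subsection{Proof of Theorem \ref{main}}
Now $\ga_0=3$. The assumption $\al>\frac{1+\sqrt5}2$ allows us to fix $\kappa_1,\kappa_2$ with
\[\frac2\al-1<\kappa_2<\kappa_1<\min\Big\{2\al-3,\frac{\al-1}2\Big\}<\frac12.\]
Let $\phi$, $\kappa$ and $\varphi$ be given by Proposition \ref{op}. Note that $\kappa\le\kappa_1<\al-1$.

\emph{Step 1. Decay.} Take $\La_0>\cP(1)$, which depends only on $v_0$. Put $\La_k=2^{-\kappa k/2}\La_0$ and $I_k=[2^k,2^{k+1}]$. On $I_k$ we define $\Pi$ with
\[\la=2^{-k/\al}\max(1,\La_k)^{1/\al}.\]
The scaling of the equation maps $I_k$ to $[1,2]$. It preserves $\cP$, the norm of $\mathcal W$, and the inequality \eqref{wforce}. It turns $\la$ into $\max(1,\La_k)^{1/\al}$.

Suppose that $\|w\|_{\mathcal W([1,T])}\le\ep$ and that $\cP\le2\La_k$ on each $I_k\cap[1,T]$. After scaling, each of these intervals is in case (P) with $\La=\La_k$. So \eqref{wsmall} holds. By \eqref{law}, \eqref{diss} and \eqref{Pinc},
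\[\cP(t)\le(2^k/t)^\kappa\cP(2^k)+C\ep\La_k,\qquad t\in I_k\cap[1,T].\]
For small $\ep$, induction gives $\cP(2^k)\le\La_k$ and $\cP\le\frac32\La_k$ on $I_k\cap[1,T]$. By continuity these bounds hold for all time.

In the original variables, with $a_k=(2^{-k}\La_k)^{1/2}$, estimate \eqref{Einc} implies
\[\sup_{I_k}E(v)^{1/2}\le E(v(2^k))^{1/2}+Ca_k.\]
Since $\sum a_k<\infty$, we obtain $\sup_tE(v)\le C_*$. Here and below $C_*$ may depend on $v_0$ and $\ep$, while $C$ may not.

\emph{Step 2. Improvement of the rate.} Let $P_k=\sup_{I_k}\cP$, and choose $k_0$ with $2\La_{k_0}\le\ep^4$. For $k\ge k_0$ the rescaled parameter $\la$ equals $1$. So Proposition \ref{incr} also applies on $I_k$ with $\La=P_k$. Let $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$ and
\[m_k=\sup_{t\in I_k}\|\varphi_{t^{1/\al}}*v(t)\|^2.\]
The second inequality in \eqref{diss} gives
\begin{equation}\label{rec}
\cP(t)\le(2^k/t)^{\kappa_1}\cP(2^k)+C(\ep P_k+m_k),\qquad t\in I_k,\ k\ge k_0.
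\end{equation}

We estimate $m_k$ by Duhamel's formula from time $1$. Hardy's inequality in the frequency variable gives
\[\|\varphi_\ell*g\|\lesssim\ell^{-\be/2}\||x|^{\be/2}g\|.\]
We use this for $g=v_0$ and, together with \eqref{Pinc}, for $g=F$. Since the kernel $|x|^{-\al}$ is positive definite, $|\br{V[v]v,g}|\lesssim\cU(v)^{3/4}\cU(g)^{1/4}$. Also $\cU(g)\lesssim\|g\|^2\|g\|_{\dH}^2$. By duality,
\[\|\varphi_\ell*(V[v]v)\|\lesssim\ell^{-\al/4}\cU(v)^{3/4}.\]
On $I_j$ we have $\cU(v)\le2^{-j}P_j$. Take $\ell\sim2^{k/\al}$. For $k_0\le j\le k$, the contribution of $I_j$ to Duhamel's formula is at most
\[C2^{-(k-j)/4}P_j^{3/4}+C2^{-(k-j)\be/2\al}\ep P_j^{1/2}\le C\ep2^{-(k-j)/4}P_j^{1/2}.\]
The data and the intervals with $j<k_0$ contribute at most $C_*2^{-k/4}$.

Put $S_N=\max_{k_0\le k\le N}2^{\kappa_2k}P_k$. Since $\kappa_2<\frac12$, we have shown that
\[m_k\le(C_*+C\ep^2S_N)2^{-\kappa_2k},\qquad k_0\le k\le N.\]
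Iterating \eqref{rec} and using $\kappa_2<\kappa_1$, we get $S_N\le C_*+C\ep S_N$. For small $\ep$ it follows that
\[\cP(t)\le C_*t^{-\kappa_2},\qquad t\ge1.\]

\emph{Step 3. Conclusion.} Let $g=t^{d/2\al}v(t,t^{1/\al}\cdot)$. Then
\[z(g)^2=t\,z(v)^2,\qquad\cB(g)\le C_*t^{-\kappa_2},\qquad\br{Hg,g}\le C_*t.\]
By Lemma \ref{crude} and $\phi\ge L$, we have $\br{Lg,g}\lesssim\cB(g)+\br{Hg,g}\le C_*t$. Hence \eqref{zB} yields
\[z(v(t))^2\le C_*t^{-(1+\kappa_2)\al/2}.\]
This is integrable because $\kappa_2>\frac2\al-1$. Therefore $\int_1^\infty z(u)^2\le C_*$, and Proposition \ref{local} completes the proof. \qed

\appendix
\section{Local well-posedness and a scattering criterion}
Let $T(f_1,f_2,f_3)=V_{f_1\bar f_2}f_3$ and $Z_k(f)=\||x|^{-\al/2}f\|_{X^k}$. We have $|V_{f_1\bar f_2}|^2\le V[f_1]V[f_2]$ and $\int V[f_1]|f_3|^2=\int V[f_3]|f_1|^2$. Hence, for each $i=1,2,3$,
\begin{equation}\label{T}
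\|T(f_1,f_2,f_3)\|\le\|f_i\|\prod_{j\ne i}z(f_j).
\end{equation}
The rotation fields $\Omega=x_i\partial_j-x_j\partial_i$ act on $T$ by the Leibniz rule. By Lemma \ref{pot}(1), $z(\Omega^af)\lesssim Z_{|a|+1}(f)$. We place the factor with the most derivatives in $L^2$. For integers $k\ge2$ this gives
\begin{gather}
\|T(f_1,f_2,f_3)\|_{X^k}\lesssim\sum_i\|f_i\|_{X^k}\prod_{j\ne i}Z_k(f_j),\label{tri}\\
\|V[u]u\|_{X^k}\lesssim z(u)^2\|u\|_{X^k}+\big(z(u)Z_k(u)+Z_{k-1}(u)^2\big)\|u\|_{X^{k-1}}.\label{tame}
\end{gather}
For $k=0,1$, estimate \eqref{tame} holds with only its first term.

\begin{prop}\label{local}
Let $\ga\ge2$ be an integer. For $f\in X^\ga$ there is a unique maximal solution $u\in C_tX^\ga$ with $Z_\ga(u)\in L^2_{loc}$. On compact intervals it depends continuously on $f$ in these norms. If $z(u)\in L^2(I)$ for a subinterval $I$ of the lifespan, then $Z_\ga(u)\in L^2(I)$ and $V[u]u\in L^1(I;X^\ga)$. In particular $u$ continues beyond a finite endpoint of $I$, and scatters in $X^\ga$ at an infinite one.
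\end{prop}

\begin{proof}
The first assertions follow from Lemma \ref{smooth}, \eqref{tri} and the contraction principle. We work on an interval where $Z_\ga(e^{-itH}f)$ is small in $L^2_t$.

For the last assertions, we show by induction on $k\le\ga$ that $u\in L^\infty(I;X^k)$ and $Z_k(u)\in L^2(I)$. Given this for $k-1$, divide $I$ into finitely many intervals on which $z(u)$ is small in $L^2_t$. On each of them, Lemma \ref{smooth} and \eqref{tame} give a linear inequality for the two norms of order $k$, with a small coefficient. This closes the induction. Then $V[u]u\in L^1(I;X^\ga)$, so $e^{itH}u(t)$ converges in $X^\ga$ at the endpoints of $I$.
\end{proof}

We finally justify the regularity used above. Call a function \emph{regular} if, in time, it is continuous and piecewise $C^1$ with values in $\br x^{-2}H^m$ for every $m$. For such functions the computations of Sections 3--5 are legitimate. Indeed the weights required there are $|x|$ and, when $\al>\frac32$, $|x|^{\be/2}$ with $\be/2<2$.

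Let the data be Schwartz. The Leibniz rule, \eqref{T} and $z(f)\lesssim\|f\|_{H^1}$ show inductively that all $H^m$ norms stay finite as long as $z(u)\in L^2_t$. Thus energy is conserved, $z(u)$ is bounded, and $u$ is global. The operator $\Pi$ is bounded on $X^k$ and on $H^m$. So the same arguments solve \eqref{weq} locally, and continue $w$ in $X^{\ga_0}$ and in all $H^m$ as long as its $\mathcal W$ norm is finite.

The potentials are then smooth with bounded derivatives. Multiplication by such functions, the operator $\Pi$, and $e^{-itH}$ for bounded $t$ are all bounded in the norm
\[\sum_{j\le2}\|\br x^j\br D^{m-j}f\|.\]
For $e^{-itH}$ this follows by differentiating twice in $\xi$ and applying Hardy's inequality at $\xi=0$. Viewing the equations for $u$ and $w$ as linear equations, we conclude that both are regular.

\end{document}
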